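\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\PSG}{\mathrm{PSG}}
\newcommand{\pat}{\mathrm{pat}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\st}{\colon\,}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\title{The growing path threshold in fully directed hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An $(r,k)$-tournament is obtained by choosing, for each set of $r$ vertices, $k$ of its orderings to be edges. Devine and Milans proved that the least $k$ for which large $(r,k)$-tournaments must contain arbitrarily long tight paths is $(1-\frac1r)r!+1-\sigma(r)$, where $\varphi(r)\le\sigma(r)\le O(\frac{\log r}{r^2\log\log r})\,r!$ and $\varphi$ is Euler's totient function.

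We improve both bounds, showing that $(cr/\ln r)^{r/2}\le\sigma(r)\le e^{-cr/\ln^2 r}\,r!$ for an absolute constant $c>0$ and all large $r$. In particular, the threshold is $\bigl(1-\frac1r-e^{-r^{1+o(1)}}\bigr)r!$.
\end{abstract}

\section{Introduction}

An \emph{$r$-digraph}, or \emph{$r$-uniform fully directed hypergraph}, has as its edges ordered $r$-tuples of distinct vertices. It is an \emph{$(r,k)$-tournament} if each $r$-set of vertices supports exactly $k$ edges. A \emph{tight path} is a list of distinct vertices in which any $r$ consecutive entries form an edge. Following Devine and Milans~\cite{DM}, we write $f(n,r,k)$ for the largest $s$ such that a tight path on $s$ vertices can be found in every $(r,k)$-tournament on $n$ vertices. The \emph{growing path threshold} is the least $k$ for which $f(n,r,k)\to\infty$ as $n\to\infty$. The \emph{linear path threshold} is the least $k$ for which $f(n,r,k)=\Omega(n)$.

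The first of these thresholds is governed by a finite digraph. The \emph{pattern} $\rho(x_1,\ldots,x_t)$ of a list of distinct reals is the permutation of $[t]$ whose entries are in the same relative order. The \emph{pattern-shift graph} $\PSG_r$ has the permutations of $[r]$ as vertices, and $uv$ is an edge when $\rho(u_2,\ldots,u_r)=\rho(v_1,\ldots,v_{r-1})$. A \emph{cycle transversal} is a set of vertices meeting every directed cycle, including loops, and $\tau(\PSG_r)$ is the minimum size of one. The $r$ rotations of a permutation form a cycle, called a \emph{shift cycle}. The shift cycles partition the vertices, so $\tau(\PSG_r)\ge(r-1)!$. We define the \emph{surplus} by
\[ \sigma(r)=\tau(\PSG_r)-(r-1)!. \]

Devine and Milans~\cite[Theorem~7]{DM} proved that the growing path threshold equals
\begin{equation}\label{eq:threshold}
r!-\tau(\PSG_r)+1=\left(1-\frac1r\right)r!+1-\sigma(r).
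\end{equation}
They also showed that $\varphi(r)\le\sigma(r)\le O(\frac{\log r}{r^2\log\log r})\,r!$~\cite[Theorems~8 and~12]{DM}, and we are not aware of any later improvement. These bounds leave open whether the surplus is at most linear in $r$ or is a polynomially small fraction of $r!$. For words over a finite alphabet in place of permutations, there is no surplus. Indeed, Mykkeltveit~\cite{Myk} showed that one word from each rotation class suffices to meet all cycles of the de Bruijn graph. Champarnaud, Hansel, and Perrin~\cite{CHP} later gave a different proof using Lyndon words.

Our main result (Corollary~\ref{cor:main}) is that the surplus is far from both of the earlier bounds. In \Cref{sec:upper}, we construct a cycle transversal that uses just one vertex from all but an $e^{-\Omega(r/\ln^2r)}$ fraction of the shift cycles. This determines $\ln(r!/\sigma(r))$ up to a factor $O(\ln^3 r)$. In \Cref{sec:lower}, we use a random walk with exchangeable steps to show that $\sigma(r)\ge(r!)^{1/2-o(1)}$, and we give a slightly stronger bound when $r$ is even. \Cref{fig:summary} compares the old and new estimates.

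\begin{figure}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l|l}
Bound on $\sigma(r)$ & Devine and Milans & This paper & Reference\\
\hline
Upper & $O\bigl(\frac{\log r}{r^2\log\log r}\bigr)\,r!$ & $e^{-cr/\ln^2r}\,r!$ & Theorem~\ref{thm:upper}\\
Lower & $\varphi(r)$ & $(cr/\ln r)^{r/2}$ & Theorem~\ref{thm:lower}\\
Lower, $r$ even & $\varphi(r)$ & $2^{r/2-1}(r/2-1)!$ & Proposition~\ref{prop:even}
\end{tabular}
\end{center}
\caption{Bounds on the surplus for large $r$. Here $c$ is a positive absolute constant.}\label{fig:summary}
\end{figure}

Intervals of positions, such as $[i,m]$ and $(i,m]$, are sets of integers. We use Hoeffding's inequality~\cite{Hoeffding} in the following form. If $B$ is binomial with parameters $N$ and $x$, and $\delta>0$, then each of the events $B/N\ge x+\delta$ and $B/N\le x-\delta$ has probability at most $e^{-2N\delta^2}$.

\section{Small Transversals}\label{sec:upper}

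We adapt the strategy that Champarnaud, Hansel, and Perrin~\cite{CHP} use for words. Given a sequence that traces out a cycle, we find the position with the lexicographically best label. We then move forward to a point at which every nearby competitor has already lost, and we close the last $r$ entries into a circle. If the same position is still the best one on the circle, then these $r$ entries are a canonical rotation of their shift cycle. As in~\cite{DM}, the label of a position is read from the pattern that follows it.

For permutations there is a new difficulty. A single entry has a trivial pattern, so the last position has never lost, and it may become the winner when the circle is closed. We prevent this by stopping at a large entry and allowing only small entries to compete. Smallness is tested on successively longer blocks with increasingly lenient cutoffs, so that a competitor is rarely rejected at a late stage.

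\subsection{Markers and Stops}

Fix an absolute constant $a\in\mathbb{N}$, and let $h=2^a$ and $p=1/(h+1)!$. We take $a$ large enough that
\begin{align}
\sum_{j>a}2^{-j/4}&\le\frac18,\label{eq:a1}\\
6he^{-h/64}+\sum_{j>a}3\cdot2^j\exp\left(-2^{j/2}/4\right)&\le\frac1{16},\label{eq:a2}\\
\frac p{16}+p\sum_{d\ge0}(d+h+1)\,e^{(d+h+1)/768}\,2^{-\floor{d/2}}&\le10^{-4}.\label{eq:a3}
\end{align}
This is possible because each left side tends to $0$ as $a\to\infty$. Throughout this section, $r$ is large in terms of $a$. Let $D=2^{b+1}$ be the largest power of $2$ that is at most $r/5$, so that $D>r/10$ and $a<b=O(\ln r)$. Define cutoffs by
\[ \theta_a=\frac14,\qquad \theta_j=\theta_{j-1}+\delta_j,\qquad\text{where }\delta_j=2^{-j/4}+\frac1{8b}\text{ for }a<j\le b. \]
By \eqref{eq:a1}, we have $\theta_b\le1/2$.

Let $(x_i)$ be a sequence of reals in which any $r$ consecutive entries are distinct. A position $i$ is a \emph{candidate} if $x_i<x_{i+1}<\cdots<x_{i+h}$. For $a\le j\le b$, let
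\[ q_j(i)=2^{-j}\left|\{\ell\in(i+2^j,\,i+2^{j+1}]\st x_\ell<x_i\}\right|. \]
We say that $i$ \emph{passes test $j$} if $q_j(i)\le\theta_j$. A \emph{marker} is a candidate that passes all of the tests. The \emph{label} $\lambda(i)$ of any position $i$ is the binary word of length $(D-h)/2$ whose $\ell$th bit is $1$ exactly when $x_{i+h+2\ell-1}<x_{i+h+2\ell}$. Words of equal length are compared lexicographically. The pattern on $[i,i+D]$ determines both $\lambda(i)$ and whether $i$ is a marker.

A position $m$ is \emph{high} if $x_{m-1}>x_m$ and at least $3D/4$ of the entries $x_{m-D},\ldots,x_{m-1}$ are less than $x_m$. Given a binary word $\lambda$ of length $(D-h)/2$, a position $i$ with $m-D<i<m$ is \emph{$\lambda$-eliminated at $m$} if at least one of the following holds.
\begin{enumerate}
\item[(E1)] The list $x_i,\ldots,x_{\min\{i+h,m\}}$ is not increasing.
\item[(E2)] The position $i$ fails some test $j$ with $i+2^{j+1}\le m$.
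\item[(E3)] We have $i+h\le m$, and the prefix of $\lambda(i)$ of length $\floor{(m-i-h)/2}$ is smaller than the prefix of $\lambda$ of the same length.
\end{enumerate}
In each case, either $i$ is not a marker or $\lambda(i)<\lambda$. We call $m$ a \emph{$\lambda$-stop} if $m$ is high and every $i$ with $m-D<i<m$ is $\lambda$-eliminated at $m$. Whether $m$ is a $\lambda$-stop depends only on $\lambda$ and the pattern on $[m-D,m]$.

\subsection{The Construction}

A sequence $(y_i)_{i\in\mathbb{Z}}$ of period $r$, with $y_1,\ldots,y_r$ distinct, is \emph{regular} if the following hold for every position $s$.
\begin{enumerate}
\item[(R1)] There is a marker in $(s,s+D]$.
\item[(R2)] If $s$ is high, then $s$ is not a marker.
\item[(R3)] If $s'\not\equiv s\pmod r$, then $\lambda(s')\ne\lambda(s)$.
\item[(R4)] If no marker in $(s+D,s+3D]$ has a label larger than $\lambda(s)$, then there is a $\lambda(s)$-stop in $(s+2D,s+3D]$.
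\end{enumerate}
A vertex of $\PSG_r$ is \emph{regular} if its periodic extension is regular. The conditions are invariant under translation, so the vertices of a shift cycle are either all regular or all irregular.

We choose a representative in each regular shift cycle. Let $y$ be the periodic extension of one of its vertices. By (R1) and (R3), there is a marker $s$ with largest label, and $s$ is unique modulo $r$. By (R4), there is a least $\lambda(s)$-stop $m$ in $(s+2D,s+3D]$. The \emph{representative} is $\rho(y_{m-r+1},\ldots,y_m)$. It lies in the given shift cycle and does not depend on the choice of $y$ or $s$.

\begin{lem}\label{lem:transversal}
Every cycle in $\PSG_r$ contains an irregular vertex or a representative.
\end{lem}
\begin{proof}
Let $C$ be a cycle whose vertices are all regular, and let $w_1w_2\ldots$ be the infinite walk that repeatedly traverses $C$. As in~\cite{DM}, there are distinct reals $x_1,x_2,\ldots$ with $\rho(x_i,\ldots,x_{i+r-1})=w_i$ for all $i$. Indeed, once $x_1,\ldots,x_{i+r-1}$ are chosen, the last $r-1$ of them have the same pattern as the first $r-1$ entries of $w_{i+1}$, and we may choose $x_{i+r}$ in the appropriate gap.

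Applying (R1) to $w_1$ shows that $x$ has a marker in $[1,D]$, since $2D\le r$. Let $\lambda$ be the largest label of a marker of $x$. The walk is periodic, so there is a marker $s>r$ with $\lambda(s)=\lambda$. The hypothesis and conclusion of (R4) at $s$ depend only on the pattern on $[s,s+4D]$, and $4D<r$. Since $w_s$ is regular, it follows that $x$ has a $\lambda$-stop in $(s+2D,s+3D]$. Let $m$ be the least one.

Let $W=(m-r,m]$, and let $y$ be the sequence of period $r$ that agrees with $x$ on $W$. Since $w_{m-r+1}$ is regular, so is $y$. Because $[s,m]\subseteq W$, the position $s$ is a marker of $y$ with label $\lambda$. For the same reason, $m$ is the least $\lambda$-stop of $y$ in $(s+2D,s+3D]$.

We claim that no marker of $y$ has a label larger than $\lambda$. By periodicity, it suffices to consider a marker $i\in W$. If $i\le m-D$, then $[i,i+D]\subseteq W$, so $i$ is a marker of $x$ with the same label, and this label is at most $\lambda$. If $m-D<i<m$, then $i$ is $\lambda$-eliminated at $m$ in $y$, so its label is less than $\lambda$. Finally, $i\ne m$ by (R2), since $m$ is high in $y$.

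Thus $s$ is the marker of $y$ with largest label. It follows that the vertex $w_{m-r+1}=\rho(y_{m-r+1},\ldots,y_m)$ of $C$ is a representative.
\end{proof}

\subsection{Irregular Vertices}

It remains to show that few vertices are irregular. The obstacles to (R1) and (R4) will be intervals, and the next lemma limits how much they can cover.

\begin{lem}\label{lem:cover}
Let $K$ be an interval of size $N$, and let $(X_i)_{i\in K}$ be independent random variables. Suppose that each interval $I\subseteq K$ is \emph{bad} with probability at most $p_{|I|}$, and that this event depends only on $(X_i)_{i\in I}$. If $\gamma>0$ and $\sum_{t\ge1}tp_te^{\gamma t}\le\beta$, then the probability that the bad intervals cover at least $4\beta N$ positions is at most $e^{-\gamma\beta N}$.
\end{lem}
\begin{proof}
Let $U$ be the union of the bad intervals, and let $L$ be the largest total size of a family of disjoint bad intervals. Take a minimal family of bad intervals with union $U$, and order it by left endpoint. By minimality, only consecutive members can intersect. Hence the family splits into two families of disjoint intervals, and $L\ge|U|/2$.

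Write $e^{\gamma|I|}=1+(e^{\gamma|I|}-1)$ and expand the product over a family attaining $L$. This gives
\[ e^{\gamma L}\le\sum_{\F}\prod_{I\in\F}\left(e^{\gamma|I|}-1\right)\mathbf{1}[I\text{ is bad}], \]
where $\F$ ranges over all families of disjoint intervals in $K$, including the empty family. The events for disjoint intervals are independent, and there are at most $N$ intervals of each size. Using $e^z-1\le ze^z$, we obtain
\[ \E\left(e^{\gamma L}\right)\le\prod_{I}\left(1+p_{|I|}\left(e^{\gamma|I|}-1\right)\right)\le\exp\Bigl(N\sum_tp_t\,\gamma t\,e^{\gamma t}\Bigr)\le e^{\gamma\beta N}. \]
Markov's inequality now gives $\Pr(|U|\ge4\beta N)\le\Pr(L\ge2\beta N)\le e^{-\gamma\beta N}$.
\end{proof}

Let $X_1,\ldots,X_r$ be independent and uniform on the unit interval, and extend them to a sequence $X$ of period $r$. Any $r$ consecutive entries of $X$ are independent, and $\rho(X_1,\ldots,X_r)$ is a uniformly random vertex of $\PSG_r$. Set $\gamma=1/(768b^2)$. We call $[i,i+2^{j+1}]$ a \emph{rejection interval} if $i$ is a candidate and $j$ is the first test that $i$ fails. This event depends only on the entries in the interval.

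\begin{lem}\label{lem:reject}
If $p_t$ is the probability that a given interval of size $t$ is a rejection interval of $X$, then $\sum_ttp_te^{\gamma t}\le p/16$.
\end{lem}
\begin{proof}
A position $i$ is a candidate with probability $p$. Conditioned on $X_i,\ldots,X_{i+h}$, the variable $2^jq_j(i)$ is binomial with parameters $2^j$ and $X_i$, for each $j$ with $a\le j\le b$.

First let $j=a$. Given that $i$ is a candidate, $X_i$ is distributed as the minimum of $h+1$ uniform variables. So $X_i>1/8$ with conditional probability $(7/8)^{h+1}\le e^{-h/32}$. When $X_i\le1/8$, Hoeffding's inequality shows that $i$ fails test $a$ with probability at most $e^{-h/32}$. Hence $[i,i+2^{a+1}]$ is a rejection interval with probability at most $2pe^{-h/32}$.

Now let $j>a$. Rejection requires both $q_{j-1}(i)\le\theta_{j-1}$ and $q_j(i)>\theta_{j-1}+\delta_j$. When $X_i\ge\theta_{j-1}+\delta_j/2$, the first event has conditional probability at most $\exp(-2^j\delta_j^2/4)$. Otherwise, the second has conditional probability at most $\exp(-2^j\delta_j^2/2)$. Hence $[i,i+2^{j+1}]$ is a rejection interval with probability at most
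\[ p\exp\left(-\frac{2^j\delta_j^2}4\right)\le p\exp\left(-\frac{2^{j/2}}4-\frac{2^j}{256b^2}\right). \]

The interval $[i,i+2^{j+1}]$ has size $t\le3\cdot2^j$, so $\gamma t\le2^j/(256b^2)$. Therefore $\sum_ttp_te^{\gamma t}$ is at most $p$ times the left side of \eqref{eq:a2}.
\end{proof}

\begin{lem}\label{lem:regular}
The sequence $X$ is irregular with probability at most $e^{-\Omega(r/\ln^2r)}$.
\end{lem}
\begin{proof}
We have $D=\Omega(r)$ and $\gamma D=\Omega(r/\ln^2r)$, while $h$ and $p$ are absolute constants. By the union bound, it suffices to fix $s$ and show that each condition fails at $s$ with probability $e^{-\Omega(\gamma D)}$.

\emph{Condition (R1).} Positions of $(s,s+D]$ that are congruent modulo $h+1$ are candidates independently. Applying Hoeffding's inequality to each congruence class shows that $(s,s+D]$ contains at least $pD/2$ candidates, except with probability $e^{-\Omega(D)}$. By Lemmas~\ref{lem:cover} and~\ref{lem:reject} with $N=2D$ and $\beta=p/16$, the rejection intervals inside $(s,s+2D]$ cover fewer than $pD/2$ positions, except with probability $e^{-\gamma pD/8}$. A candidate in $(s,s+D]$ that is not a marker begins such an interval. Hence one of the candidates is a marker.

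\emph{Condition (R2).} Condition on $X_s$. If $X_s\le5/8$, then $s$ is high with probability at most $e^{-D/32}$. If $X_s>5/8$, then since $\theta_b\le1/2$ and $2^b=D/2$, the position $s$ passes test $b$ with probability at most $e^{-D/64}$.

\emph{Condition (R3).} By symmetry and a further union bound, it suffices to consider $s'=s+d$ with $1\le d\le r/2$. The entries on $[s,s'+D]$ are then independent. Suppose that $d\ge2$. The $\ell$th bit of $\lambda(s')$ compares two entries that come after all those used by its earlier bits and by the first $\ell$ bits of $\lambda(s)$. So the labels agree with probability $2^{-(D-h)/2}$. If $d=1$, then agreement in the $\ell$th bit means that $X_{s+h+2\ell-1},X_{s+h+2\ell},X_{s+h+2\ell+1}$ is monotone. These triples are disjoint for odd $\ell$, so the labels agree with probability at most $3^{-(D-h)/4}$.

\emph{Condition (R4).} Condition on the entries on $[s,s+D]$, which fixes $\lambda=\lambda(s)$. Let $K=(s+D,s+4D]$. Since $4D<r$, the entries on $K$ are still independent and uniform.

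Call $[i,m]\subseteq K$ a \emph{tie interval} if $h\le m-i<D$, the position $i$ is a candidate, and $\lambda(i)$ agrees with $\lambda$ in the first $\floor{(m-i-h)/2}$ bits. This event depends only on the entries on $[i,m]$. For an interval of size $d+h+1$, its probability is at most $p\,2^{-\floor{d/2}}$. Call an interval in $K$ \emph{bad} if it is a rejection interval or a tie interval. By Lemma~\ref{lem:reject}, inequality \eqref{eq:a3}, and $\gamma\le1/768$, we may apply Lemma~\ref{lem:cover} with $N=3D$ and $\beta=10^{-4}$. Except with probability $e^{-\Omega(\gamma D)}$, the bad intervals cover fewer than $12\cdot10^{-4}D<D/256$ positions.

Each position $m$ satisfies $X_{m-1}>X_m>7/8$ with probability $1/128$. By Hoeffding's inequality for even and odd $m$ separately, at least $D/256$ positions in $(s+2D,s+3D]$ do so, except with probability $e^{-\Omega(D)}$. Also, except with probability $e^{-\Omega(D)}$, every interval of size $D$ in $K$ has at least $3D/4$ entries less than $7/8$, and then all of these positions are high. So we may assume that some high position $m\in(s+2D,s+3D]$ lies in no bad interval.

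Suppose that the hypothesis of (R4) holds. We claim that $m$ is a $\lambda$-stop. If not, then some $i$ with $m-D<i<m$ is not $\lambda$-eliminated at $m$. Note that $i\in(s+D,s+3D]$ and $[i,i+D]\subseteq K$. Since (E1) fails and $X_{m-1}>X_m$, we have $i+h<m$ and $i$ is a candidate. If $i$ is not a marker, then it begins a rejection interval, and this interval contains $m$ because (E2) fails. If $i$ is a marker, then $\lambda(i)\le\lambda$ by hypothesis, and $[i,m]$ is a tie interval because (E3) fails. Both cases contradict the choice of $m$.
\end{proof}

\begin{thm}\label{thm:upper}
There is a constant $c>0$ such that $\sigma(r)\le e^{-cr/\ln^2r}\,r!$ for all sufficiently large $r$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:transversal}, the representatives and the irregular vertices together form a cycle transversal. There are at most $(r-1)!$ representatives. By Lemma~\ref{lem:regular}, there are at most $e^{-\Omega(r/\ln^2r)}\,r!$ irregular vertices.
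\end{proof}

\section{Short Cycles}\label{sec:lower}

To bound the surplus from below, we find a probability distribution on $V(\PSG_r)$ that is both an average of shift cycles and an average of closed walks of length $r-1$. It comes from a random walk that returns to its starting point after $r$ steps. Rearranging the steps of a walk in order to compare pattern probabilities is an idea used, for example, by Elizalde and Martinez~\cite{EM}.

Let $G_1,\ldots,G_r$ be independent standard normal variables, and let $Z_i=G_i-\frac1r\sum_jG_j$. The $Z_i$ sum to $0$, and their joint distribution is invariant under permutations. The vector $(Z_1,\ldots,Z_{r-1})$ is normal with covariance matrix $I-J/r$, where $J$ is the all-ones matrix. This covariance matrix has determinant $1/r$, so the vector has a density bounded by $\sqrt r\,(2\pi)^{-(r-1)/2}$. Write
\[ \pat(z_1,\ldots,z_t)=\rho(0,\;z_1,\;z_1+z_2,\;\ldots,\;z_1+\cdots+z_t) \]
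whenever these partial sums are distinct. Then $\pat(Z_1,\ldots,Z_{r-1})$ is almost surely defined and is a vertex of $\PSG_r$. Let $\mu$ be its distribution.

\begin{lem}\label{lem:bridge}
If $S_0$ consists of one vertex from each shift cycle, then $\mu(S_0)=1/r$. If $S$ is a cycle transversal, then $\mu(S)\ge1/(r-1)$.
\end{lem}
\begin{proof}
For $j\in[r]$, let $v_j=\pat(Z_j,\ldots,Z_{j+r-2})$, with subscripts reduced modulo $r$ to lie in $[r]$. Each $v_j$ has distribution $\mu$. Since the $Z_i$ sum to $0$, the partial sums of their periodic extension have period $r$. Hence $v_1,\ldots,v_r$ are the vertices of a shift cycle. Exactly one of them is in $S_0$, and taking expectations gives $r\mu(S_0)=1$.

For $j\in[r-1]$, let $w_j=\pat(Z_j,\ldots,Z_{j+r-2})$, now with subscripts reduced modulo $r-1$ to lie in $[r-1]$. The arguments are a rearrangement of $Z_1,\ldots,Z_{r-1}$, so each $w_j$ also has distribution $\mu$. The last $r-1$ entries of $w_j$ and the first $r-1$ entries of $w_{j+1}$ both have pattern $\pat(Z_{j+1},\ldots,Z_{j+r-2})$. Thus $w_1\ldots w_{r-1}w_1$ is a closed walk. It contains a cycle and hence meets $S$. Taking expectations gives $(r-1)\mu(S)\ge1$.
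\end{proof}

\begin{thm}\label{thm:lower}
For $r\ge3$, we have
\[ \sigma(r)\ge\frac{(r-1)!}{r^{5/2}}\left(\frac{2\pi}{3r\ln r}\right)^{(r-1)/2}. \]
\end{thm}
\begin{proof}
Let $S$ be a minimum cycle transversal. Choose $S_0\subseteq S$ with one vertex from each shift cycle, and let $S_1=S-S_0$. Then $|S_1|=\sigma(r)$, and Lemma~\ref{lem:bridge} gives $\mu(S_1)\ge\frac1{r(r-1)}$.

Let $R=\sqrt{3r\ln r}$. Let $A$ be the event that any two of the partial sums $0,Z_1,\ldots,Z_1+\cdots+Z_{r-1}$ differ by at most $R$. A sum of $d$ of the $Z_i$ is normal with mean $0$ and variance $d(r-d)/r\le r/4$. So its absolute value exceeds $R$ with probability at most $2e^{-2R^2/r}=2r^{-6}$. Hence $A$ fails with probability at most $r^{-4}$, and
\begin{equation}\label{eq:mass}
\Pr\bigl(A\text{ and }\pat(Z_1,\ldots,Z_{r-1})\in S_1\bigr)\ge\frac1{r(r-1)}-\frac1{r^4}\ge\frac1{r^2}.
\end{equation}

Fix a vertex $v$. For $z\in\mathbb{R}^{r-1}$, arrange the $r$ partial sums of $z$ in the order prescribed by $v$, and let $g_1,\ldots,g_{r-1}$ be the successive differences. Each $g_i$ is an integer combination of the $z_j$, and each $z_j$ is an integer combination of the $g_i$. So the linear map $z\mapsto g$ preserves volume. If $\pat(z)=v$ and the partial sums differ by at most $R$, then all $g_i$ are positive and $\sum_ig_i\le R$. This simplex has volume $R^{r-1}/(r-1)!$, and therefore
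\[ \Pr\bigl(A\text{ and }\pat(Z_1,\ldots,Z_{r-1})=v\bigr)\le\frac{\sqrt r}{(2\pi)^{(r-1)/2}}\cdot\frac{R^{r-1}}{(r-1)!}. \]
Summing over $v\in S_1$ and comparing with \eqref{eq:mass} gives the bound.
\end{proof}

When $r$ is even, an explicit family of disjoint cycles removes the logarithmic loss. For $r=4$, the new cycles below are the four $2$-cycles that Devine and Milans use to compute $\tau(\PSG_4)$.

\begin{prop}\label{prop:even}
If $r=2m$, then $\sigma(r)\ge2^{m-1}(m-1)!=\Theta\bigl(r^{-3/4}\sqrt{r!}\bigr)$.
\end{prop}
\begin{proof}
Let $T$ be the set of vertices $u$ such that each set $\{u_i,u_{i+m}\}$ with $i\in[m]$ is one of $\{1,2\},\{3,4\},\ldots,\{r-1,r\}$. Then $|T|=2^mm!$, and $T$ is a union of $|T|/r$ shift cycles. Define $\psi\st T\to T$ by rotating the two halves separately:
\[ \psi(u)=(u_2,\ldots,u_m,u_1,\;u_{m+2},\ldots,u_r,u_{m+1}). \]
The first $r-1$ entries of $\psi(u)$ are obtained from the last $r-1$ entries of $u$ by replacing $u_{m+1}$ with $u_1$. These two values are consecutive integers, so the pattern is unchanged and $u\psi(u)$ is an edge. Every orbit of $\psi$ has size $m$, so $T$ splits into $|T|/m$ cycles. Together with the shift cycles outside $T$, these give $(r-1)!+|T|/r$ disjoint cycles. The asymptotic form follows from Stirling's formula.
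\end{proof}

We now return to tournaments.

\begin{cor}\label{cor:main}
There is a constant $c>0$ such that, for all sufficiently large $r$, the growing path threshold lies between
\[ \left(1-\frac1r-e^{-cr/\ln^2r}\right)r!\qquad\text{and}\qquad\left(1-\frac1r\right)r!-\left(\frac{cr}{\ln r}\right)^{r/2}. \]
In particular, it equals $\bigl(1-\frac1r-e^{-r^{1+o(1)}}\bigr)r!$. The linear path threshold exceeds it by at most $e^{-cr/\ln^2r}\,r!$.
\end{cor}
\begin{proof}
By Stirling's formula, the bound in Theorem~\ref{thm:lower} is at least $(r/\ln r)^{r/2}e^{-O(r)}$. The statements about growing paths now follow from \eqref{eq:threshold} and Theorem~\ref{thm:upper}. Devine and Milans~\cite[Theorem~18]{DM} showed that $f(n,r,k)\ge n/r!$ when $k=(1-\frac1r)r!+1$. Hence the two thresholds differ by at most $\sigma(r)$.
\end{proof}

\section{Conclusions}

The exact values in~\cite{DM} give $\sigma(3)=2$, $\sigma(4)=4$, and $\sigma(5)=12$, each of which equals $2(r-2)!$. Theorem~\ref{thm:upper} shows that this coincidence does not persist, even up to a factor polynomial in $r$.

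We have not determined the order of $\sigma(r)$ itself. Our results place $\ln(r!/\sigma(r))$ between $\Omega(r/\ln^2r)$ and $(\frac12+o(1))r\ln r$. The two different constructions in \Cref{sec:lower} give the same exponent, which suggests the following.

\begin{conj}\label{conj:half}
We have $\sigma(r)=(r!)^{1/2+o(1)}$.
\end{conj}

The transversal in \Cref{sec:upper} is too large to prove Conjecture~\ref{conj:half}. Suppose that $X_{s-D},\ldots,X_{s-2}$ are less than $1/3$, that $1/3<X_s<2/3$, and that $X_{s-1}$ and $X_{s+1},\ldots,X_{s+D}$ exceed $2/3$, with $X_{s+1}<\cdots<X_{s+h}$. Then $s$ is a high marker, and this event has probability $3^{-(2D+1)}/h!$. Thus (R2) alone makes at least $e^{-O(r)}r!$ vertices irregular. It would already be interesting to decide whether $\sigma(r)\le r!/C^r$ for every constant $C$ and all sufficiently large $r$.

\section{AI Declaration}

The proofs and text of this paper were produced by Claude, an AI model. None of the proofs relies on computer calculation.

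\end{document}
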